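# Increments, boundary bimodules, and $E_0$-semigroups on II$_1$ factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a Hilbert bimodule to every $E_0$-semigroup of a II$_1$ factor, and show that it is an invariant of cocycle conjugacy. It arises as the multiplicity space of a shift, in the way that Arveson obtained the coordinate space of a metric path space. We deduce that free flows of different ranks are never cocycle conjugate. More generally, the $q$-Gaussian flows are classified by $q$ and their rank. Both the hyperfinite II$_1$ factor and $L(\mathbb F_\infty)$ are shown to carry a continuum of cocycle conjugacy classes.

**Contents**

Introduction

Part I. Boundaries: 1. Charts and boundary bimodules. 2. Change of reference.

Part II. Gaussian Flows: 3. Definitions and examples. 4. The boundary of a Gaussian flow. 5. Interchange of two letters.

Part III. Applications: 6. Classification of $q$-Gaussian flows. 7. Uncountable families.

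## Introduction

Let $M$ be a II$_1$ factor with separable predual. An *$E_0$-semigroup* on $M$ is a pointwise $\sigma$-weakly continuous semigroup $\alpha=\{\alpha_t:t\ge0\}$ of normal unital $*$-endomorphisms with $\alpha_0=\mathrm{id}$. A *cocycle* for $\alpha$ is a strongly continuous family of unitaries $u_t\in M$ satisfying
$$u_{s+t}=u_s\,\alpha_s(u_t). \tag{I.1}$$
It gives rise to a second $E_0$-semigroup $\beta_t(a)=u_t\alpha_t(a)u_t^*$. Two $E_0$-semigroups are *cocycle conjugate* if an isomorphism of the underlying factors carries one of them to such a perturbation of the other.

The basic examples come from second quantization. Let $K$ be a real Hilbert space of dimension $n\in\{1,2,\dots,\infty\}$ and let $-1\le q<1$. The shift of $L^2((0,\infty);K)$ induces an $E_0$-semigroup $\alpha^{q,n}$ on the $q$-Gaussian factor of that space, called the *$q$-Gaussian flow of rank $n$*. For $q=-1$ these are the Clifford flows on the hyperfinite factor $R$. For $q=0$ they are the *free flows*, all of which act on $L(\mathbb F_\infty)$.

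On $\mathcal B(H)$, the rank of the corresponding flows is detected by Arveson's index [2]. The finite case has been more difficult. Powers [15] began its study, and Alevras [1] used Powers' boundary representation to define a conjugacy invariant. Margetts and Srinivasan [13] introduced several invariants of cocycle conjugacy and proved that Clifford flows of different ranks are not cocycle conjugate. Their proof rests on the relative commutants $\alpha_t(M)'\cap M$. For free flows these are trivial, the numerical invariants of [13] vanish, and the classification was left open. We know of no subsequent solution.

Bikram and Markiewicz [5] computed related indices for $q$-Gaussian flows, and obtained infinitely many classes on $R$ from tensor powers. Uncountable families were constructed in [14] on hyperfinite factors of types II$_\infty$ and III$_\lambda$. The families we know of on $R$ are countable.

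We prove the following.

**Theorem A.** *Every $E_0$-semigroup $\alpha$ on a* II$_1$ *factor $M$ determines a Hilbert $M$-bimodule $\partial\alpha$. The isomorphism class of the pair $(M,\partial\alpha)$ depends only on the cocycle conjugacy class of $\alpha$.*

**Theorem B.** *Free flows of different ranks are not cocycle conjugate. More generally, for $q,q'\in(-1,1)$, the flows $\alpha^{q,n}$ and $\alpha^{q',n'}$ are cocycle conjugate if and only if $q=q'$ and $n=n'$.*

**Theorem C.** *Each of the factors $R$ and $L(\mathbb F_\infty)$ admits a continuum of mutually non cocycle conjugate $E_0$-semigroups.*

The method is adapted from Arveson's classification of metric path spaces [3, section 4]. He forms the Hilbert space $N_t$ spanned by differences of paths of length $t$. Concatenation on the left acts on the inductive limit of these spaces as a pure semigroup of isometries. The limit is therefore $L^2((0,\infty);\mathcal C)$ for some Hilbert space $\mathcal C$. A reference path is needed to write down his logarithm in these coordinates, but $\mathcal C$ does not depend on it.

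In our setting, (I.1) says that a cocycle is a left-coherent family of paths, and the role of $N_t$ is played by $L^2(M)\ominus L^2(\alpha_t(M))$. There is one essential difference. In a path space, concatenation on the right has no effect on a difference of paths. Here the future $\alpha_t(M)$ acts on $N_t$ nontrivially, from both sides. The multiplicity space is infinite dimensional in all of the examples, and the information lies entirely in this action.

Several other ideas should be credited. The action of an algebra on the deficiency space of a semigroup of isometries is Powers' boundary representation [15, 1], of which $\partial\alpha$ is a two-sided relative. The classical prototype is the multiplicity of a filtration [10]. For Gaussian flows, the elements of $L^2((0,\infty);\partial\alpha)$ are time-reversed forms of the stochastic integrands of Biane and Speicher [4] and Donati-Martin [11]. Finally, Caspers [9] has shown that for $0<|q|<1$ the underlying factor is not $L(\mathbb F_\infty)$, which already separates $q=0$ from $q\neq0$. We make no use of that result.

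# Part I. Boundaries

## 1. Charts and boundary bimodules

Fix an $E_0$-semigroup $\alpha$ on $M$, and regard $M$ as a subspace of $L^2(M)$. Inner products are linear in the first variable. Since the trace $\tau$ is unique, each $\alpha_t$ preserves it. Thus $\alpha$ extends to a strongly continuous semigroup of isometries $S_t$ of $L^2(M)$. Put
$$N_t=\ker S_t^*=L^2(M)\ominus L^2(\alpha_t(M)),\qquad N_\infty=\overline{\bigcup_{t>0}N_t}.$$
The space $N_t$ is invariant under left and right multiplication by $\alpha_t(M)$.

A *bimodule* is a separable Hilbert space $\mathcal H$ with commuting normal unital left and right actions of $M$. We write $U_t$ for the right shift of $L^2((0,\infty);\mathcal H)$, and $\mathcal P(t)=\ker U_t^*$ for the subspace of functions supported in $(0,t)$.

**Definition 1.1.** *A chart for $\alpha$ is a pair $(\mathcal H,W)$ consisting of a bimodule and an isometry $W:L^2((0,\infty);\mathcal H)\to L^2(M)$ such that, for every $t>0$,*
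$$WU_t=S_tW, \tag{1.1.1}$$
$$W\mathcal P(t)\subseteq N_t, \tag{1.1.2}$$
*and, for all $\xi\in\mathcal P(t)$ and $a,b\in M$,*
$$\alpha_t(a)\,(W\xi)\,\alpha_t(b)=W\xi',\qquad\text{where }\ \xi'(s)=\alpha_{t-s}(a)\,\xi(s)\,\alpha_{t-s}(b). \tag{1.1.3}$$

*Remarks.* We allow $\mathcal H=0$. Every $\xi$ has the form $\xi_1+U_t\xi_2$ with $\xi_1\in\mathcal P(t)$, so the first two conditions imply
$$WU_t^*=S_t^*W. \tag{1.2}$$
It follows that $\operatorname{ran}W\cap N_t=W\mathcal P(t)$. Notice too that the range of any chart lies in $N_\infty$.

**Lemma 1.3.** *Let $\mathcal H,\mathcal H'$ be bimodules, and let $W,W'$ be bounded operators, not necessarily isometric, which satisfy* (1.1.1)–(1.1.3). *Then $W^*W'=1\otimes V$ for a bounded bimodule map $V:\mathcal H'\to\mathcal H$.*

*Proof.* By (1.1.1) and (1.2), $W^*W'$ intertwines the shifts and also their adjoints. The shifts of $L^2(0,\infty)$ generate $\mathcal B(L^2(0,\infty))$ as a von Neumann algebra, hence $W^*W'=1\otimes V$ for some bounded $V$.

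By (1.1.3), the restriction of $W$ to $\mathcal P(t)$ intertwines the two left actions of $M$ and the two right actions. These are $*$-representations, so its adjoint intertwines them as well. The same holds for $W'$. Applying $W^*W'$ to a function which is constant on $(0,t)$, we find that for $\eta\in\mathcal H'$ and $a,b\in M$,
$$V\big(\alpha_r(a)\,\eta\,\alpha_r(b)\big)=\alpha_r(a)\,(V\eta)\,\alpha_r(b)$$
for almost every $r\in(0,t)$. Both sides are continuous in $r$ because the actions are normal. Now let $r\to0$. ∎

**Proposition 1.4.** *There is a chart whose range contains the range of every chart. If $(\mathcal H,W)$ and $(\mathcal H',W')$ both have this property, then $W'=W(1\otimes V)$ for a unitary bimodule map $V:\mathcal H'\to\mathcal H$.*

*Proof.* Since $L^2(M)$ is separable, there is a sequence of charts $(\mathcal H_j,W_j)$ whose ranges have the same closed span as the ranges of all charts. The operator $X=\sum_j2^{-j}W_j$, defined on $L^2((0,\infty);\bigoplus_j\mathcal H_j)$, is bounded and satisfies (1.1.1)–(1.1.3). By Lemma 1.3, $X^*X=1\otimes V$ with $V$ a positive bimodule map.

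Let $\mathcal H=(\ker V)^\perp$, and consider the polar decomposition $X=W(1\otimes V^{1/2})$. Then $W$ is isometric on $L^2((0,\infty);\mathcal H)$. The operator $1\otimes V^{1/2}$ has dense range in that space, and it commutes with the shifts, their adjoints, and the operations $\xi\mapsto\xi'$. Hence $W$ inherits the three conditions from $X$. Its range is the closure of the range of $X$, as required.

If two charts have the same range then $W^*W'$ is unitary, and the second assertion follows from Lemma 1.3. ∎

We call such a chart *maximal*. Its bimodule is the **boundary bimodule** $\partial\alpha$. A chart with range $N_\infty$ is obviously maximal.

## 2. Change of reference

Let $u$ be a cocycle for $\alpha$ and put $\beta_t=\operatorname{Ad}u_t\circ\alpha_t$. We assume no differentiability of $u$. For $\xi\in\mathcal P(t)$, define $\xi^t\in\mathcal P(t)$ by
$$\xi^t(s)=u_{t-s}^*\,\xi(s)\,u_{t-s},\qquad 0<s<t.$$

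**Theorem 2.1.** *For every chart $(\mathcal H,W)$ of $\alpha$ there is a chart $(\mathcal H,W^u)$ of $\beta$ such that*
$$W^u\xi=u_t\,(W\xi^t)\,u_t^*,\qquad \xi\in\mathcal P(t),\ t>0. \tag{2.2}$$
*If $W$ is maximal, then so is $W^u$.*

*Proof.* The map $\xi\mapsto\xi^t$ is a unitary operator on $\mathcal P(t)$, and $\operatorname{Ad}u_t$ carries $N_t$ onto the corresponding space for $\beta$. Thus (2.2) defines an isometry on $\mathcal P(t)$ which satisfies (1.1.2).

We claim that these isometries are consistent. Let $\xi\in\mathcal P(t)$ and $r>0$. Since $u_{t+r-s}=u_{t-s}\alpha_{t-s}(u_r)$, we have
$$\xi^{t+r}(s)=\alpha_{t-s}(u_r^*)\,\xi^t(s)\,\alpha_{t-s}(u_r).$$
By (1.1.3), $W\xi^{t+r}=\alpha_t(u_r^*)(W\xi^t)\alpha_t(u_r)$. The claim follows because $u_{t+r}=u_t\alpha_t(u_r)$. Hence $W^u$ extends to an isometry on all of $L^2((0,\infty);\mathcal H)$.

Next, $(U_r\xi)^{r+t}=U_r(\xi^t)$, and therefore
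$$W^uU_r\xi=u_r\alpha_r(u_t)\,(S_rW\xi^t)\,\alpha_r(u_t^*)u_r^*=u_r\,(S_rW^u\xi)\,u_r^*.$$
This is (1.1.1) for $\beta$.

To prove (1.1.3), write
$$\beta_t(a)(W^u\xi)\beta_t(b)=u_t\,\alpha_t(a)(W\xi^t)\alpha_t(b)\,u_t^*=u_t(W\zeta)u_t^*,$$
where
$$\zeta(s)=\alpha_{t-s}(a)\,\xi^t(s)\,\alpha_{t-s}(b)=u_{t-s}^*\big[\beta_{t-s}(a)\,\xi(s)\,\beta_{t-s}(b)\big]u_{t-s}.$$
By (2.2), $u_t(W\zeta)u_t^*$ is the image under $W^u$ of the function in brackets.

Finally, suppose that $W$ is maximal, and let $(\mathcal H',W')$ be any chart for $\beta$. The family $u_t^*$ is a cocycle for $\beta$ which perturbs $\beta$ to $\alpha$. By what has been proved, it transforms $W'$ into a chart for $\alpha$. Hence
$$u_t^*\,(W'\mathcal P(t))\,u_t\subseteq\operatorname{ran}W\cap N_t=W\mathcal P(t).$$
Thus $W'\mathcal P(t)\subseteq W^u\mathcal P(t)$ for every $t$, and $W^u$ is maximal. ∎

Charts are transported by isomorphisms of factors, so Theorem A follows from Proposition 1.4 and Theorem 2.1.

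*Remark 2.3.* We will also need to compare $W$ and $W^u$ near the origin. For $\xi\in\mathcal H$ put
$$w_t(\xi)=t^{-1/2}\,W(\chi_{(0,t)}\otimes\xi),$$
and define $w_t^u$ in the same way from $W^u$. Both are isometries of $\mathcal H$ into $L^2(M)$. By (2.2),
$$\|u_t^*\,w_t^u(\xi)\,u_t-w_t(\xi)\|_2\le\sup_{0<r<t}\|u_r^*\xi u_r-\xi\|, \tag{2.4}$$
and the right side tends to $0$ as $t\to0$.

# Part II. Gaussian Flows

## 3. Definitions and examples

Let $K$ be a real Hilbert space with orthonormal basis $\{k_i:i\in I\}$, where $I$ is nonempty and countable. We call the elements of $I$ *colours*. We consider symmetric matrices $(q_{ij})_{i,j\in I}$ of two kinds.

* **(G)** $q_{ij}=q$ for all $i,j$, where $-1<q<1$.
* **(C)** $I$ is partitioned into blocks, with $q_{ij}=-1$ when $i,j$ lie in the same block and $q_{ij}=1$ otherwise.

Let $L=\bigoplus_{i\in I}L_i$ be a real Hilbert space graded by colours. An elementary tensor $f_1f_2\cdots f_m$ of vectors in $L_{\mathbb C}$ is called a *word*. Words of different lengths are orthogonal, and if $f_j$ has colour $c(j)$ one puts
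$$\langle f_1\cdots f_m,\;g_1\cdots g_m\rangle=\sum_{\pi\in S_m}\ \prod_{\substack{j<l\\ \pi(j)>\pi(l)}}q_{c(j)c(l)}\ \prod_{j=1}^m\langle f_j,g_{\pi(j)}\rangle. \tag{3.1}$$
This form is positive semidefinite [8]. The Fock space $F(L)$ is the resulting Hilbert space. In case (G) the colours play no role: (3.1) is a sum over matchings of the letters, with a factor $q$ for each crossing.

For $f\in L$, let $\ell(f)$ and $\rho(f)$ be the left and right creation operators, and put $B(f)=\ell(f)+\ell(f)^*$. Let $\Gamma(L)$ be the von Neumann algebra generated by the $B(f)$. We will use the following standard facts; see [7] for case (G), and [12] for the product of words.

**(3.2)** The vacuum defines a faithful normal trace on $\Gamma(L)$, and $L^2(\Gamma(L))=F(L)$. Right multiplication by $B(f)$ is $\rho(f)+\rho(f)^*$.

**(3.3)** A colour preserving isometry $L'\to L$ induces a trace preserving embedding $\Gamma(L')\to\Gamma(L)$, which acts on words letter by letter. The conditional expectation onto its image applies the orthogonal projection to each letter.

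**(3.4)** In case (G), every word $f_1\cdots f_m$ is an element of $\Gamma(L)$, with operator norm at most $C(q,m)\prod_j\|f_j\|$. The product of two words is a linear combination of the words obtained from their concatenation by deleting some pairs of letters, one letter of each pair from each factor. The coefficient is a power of $q$, depending only on the positions deleted, times the bilinear pairings of the deleted letters. If $L$ is separable and infinite dimensional then $\Gamma(L)$ is a II$_1$ factor, and for $q=0$ it is $L(\mathbb F_\infty)$ [17].

**(3.5)** In case (C), $\Gamma(L)$ is the tracial tensor product, over the blocks, of the Clifford algebras of the spaces $\bigoplus_{i\in\text{block}}L_i$. If these are separable and infinite dimensional then $\Gamma(L)\cong R$.

Let $X$ be either $(0,\infty)$ with Lebesgue measure, or $(0,\infty]$ with an additional unit mass at $\infty$. The second possibility is used only in section 7. Put $H=L^2(X;K)$, with the grading inherited from $K$, and let $T_t$ be the right shift of $H$, which fixes the value at $\infty$. By (3.3) there is an $E_0$-semigroup on $M=\Gamma(H)$ with
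$$\alpha_t(B(f))=B(T_tf).$$
We call it a *Gaussian flow*. In case (G), with $X=(0,\infty)$ and $\dim K=n$, it is $\alpha^{q,n}$.

## 4. The boundary of a Gaussian flow

Let $\mathcal H\subseteq F(H\oplus K)$ be the closed span of the words having exactly one letter from $K$ and all other letters from $H$. It is invariant under left and right multiplication by $M\subseteq\Gamma(H\oplus K)$, and so it is a bimodule.

**Theorem 4.1.** *A Gaussian flow has a chart $(\mathcal H,W)$ with range $N_\infty$. In particular, $\partial\alpha\cong\mathcal H$.*

*Proof.* We begin with the ordinary tensor products, so that $H_{\mathbb C}^{\otimes m}=L^2(X^m;K_{\mathbb C}^{\otimes m})$. Almost every point $(t_1,\dots,t_m)\ne(\infty,\dots,\infty)$ of $X^m$ has a unique smallest coordinate $t_j$. Record $j$ and $s=t_j$, and subtract $s$ from the remaining coordinates. Up to null sets, this is a measure preserving bijection onto $m$ disjoint copies of $(0,\infty)\times X^{m-1}$.

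Let $\mathcal H_m$ be the sum of the $m$ tensor products in which one factor is $K_{\mathbb C}$ and the others are $H_{\mathbb C}$. The change of variables gives a unitary operator $W_m$ from $L^2((0,\infty);\mathcal H_m)$ onto the functions in $H_{\mathbb C}^{\otimes m}$ which vanish at $(\infty,\dots,\infty)$. Explicitly, let $\xi=f_1\cdots k\cdots f_m$ have its letter $k\in K_{\mathbb C}$ in position $j$, and let $g\in L^2(0,\infty)$. Then
$$W_m(g\otimes\xi)(t_1,\dots,t_m)=g(t_j)\,(T_{t_j}f_1)(t_1)\otimes\cdots\otimes k\otimes\cdots\otimes(T_{t_j}f_m)(t_m), \tag{4.2}$$
where $g(\infty)=0$.

The operator $W_m$ intertwines the permutations of the tensor positions, and it preserves the colour in each position. The form (3.1) is given by a finite sum of permutation operators, multiplied by bounded functions of the colours. Hence $W_m$ is isometric for (3.1) as well, and the $W_m$ combine to give an isometry
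$$W:L^2((0,\infty);\mathcal H)\to F(H).$$

The subspace $L^2(\alpha_t(M))$ is spanned by the vacuum and the functions supported where all coordinates exceed $t$. That region is invariant under permutations. So $N_t$ is spanned by the functions supported where the smallest coordinate is less than $t$. Thus $W\mathcal P(t)=N_t$, and $W$ has range $N_\infty$. The operator $S_t$ adds $t$ to every coordinate, which increases $s$ by $t$ and changes nothing else. This proves (1.1.1).

It remains to verify (1.1.3). Let $f\in H$. The operator $\ell(T_tf)$ adjoins a coordinate larger than $t$. It therefore leaves both $N_t$ and $N_t^\perp$ invariant, and on $N_t$ it does not disturb the smallest coordinate. Hence for $\xi\in\mathcal P(t)$,
$$\ell(T_tf)\,W\xi=W\big(s\mapsto\ell(T_{t-s}f)\,\xi(s)\big).$$
Since $N_t$ reduces $\ell(T_tf)$ and $\mathcal H$ reduces each $\ell(T_{t-s}f)$, the same formula holds for the adjoints. The argument applies equally to $\rho$. By (3.2), condition (1.1.3) holds when $a$ and $b$ are polynomials in the operators $B(f)$. Both sides of it are given by normal representations, so it holds in general. ∎

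We now describe $\mathcal H$ in case (G). Let $e$ be a unit vector orthogonal to $H$, and let $\mathcal H_q\subseteq F(H\oplus\mathbb Re)$ be the closed span of the words containing $e$ exactly once. Substitution of $k$ for $e$ gives an isomorphism of bimodules
$$\mathcal H\cong\mathcal H_q\otimes K_{\mathbb C}.$$

The product $B(f_1)\cdots e\cdots B(f_m)$ differs from the word $f_1\cdots e\cdots f_m$ by shorter words. By induction on the length, $e$ generates $\mathcal H_q$ as a bimodule. The conditional expectation of $B(e)^2$ onto $M$ is $1$, and $\langle fe,ef\rangle=q\|f\|^2$. Hence for $a\in M$ and $f\in H$,
$$\|ae\|=\|a\|_2=\|ea\|,\qquad\langle B(f)e,\;eB(f)\rangle=q\|f\|^2. \tag{4.3}$$

**Proposition 4.4.** *The bimodule $\mathcal H_0$ is the coarse bimodule $L^2(M)\otimes L^2(M)$. If $0<|q|<1$, then $\mathcal H_q$ is irreducible.*

*Proof.* When $q=0$, cutting each word at the letter $e$ gives the required isomorphism.

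For $q\neq0$ we use a limit of the kind employed in [7] to prove factoriality. Let $g_1,g_2,\dots$ be an orthonormal sequence in $H$, and let $\xi,\eta\in\mathcal H_q$ be words, $\xi$ of length $m$. Both $\ell(g_j)^*\xi$ and $\rho(g_j)^*\eta$ tend to $0$ in norm. Hence
$$\langle B(g_j)\,\xi\,B(g_j),\eta\rangle=\langle g_j\otimes\xi,\;\eta\otimes g_j\rangle+o(1).$$
In (3.1), the terms in which the two letters $g_j$ are not matched with each other tend to $0$. In the remaining terms, this pair crosses all $m$ of the other pairs. The limit is therefore $q^m\langle\xi,\eta\rangle$.

The operators $\xi\mapsto B(g_j)\xi B(g_j)$ are uniformly bounded, so they converge weakly to the operator $Q$ which multiplies words of length $m$ by $q^m$. Every bimodule endomorphism of $\mathcal H_q$ must commute with $Q$. The eigenspace of $Q$ for the eigenvalue $q$ is $\mathbb Ce$. So an endomorphism multiplies $e$ by a scalar, and since $e$ generates $\mathcal H_q$, it is that scalar. ∎

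## 5. Interchange of two letters

The rank can be read off from Proposition 4.4. To recover $q$ we need an inequality. In this section we are in case (G), with $q\ne0$.

Let $e',e$ be orthonormal vectors orthogonal to $H$, which we call *marks*. Let $\mathcal A\subseteq F(H\oplus\mathbb Re'\oplus\mathbb Re)$ be the closed span of the words in which each mark occurs exactly once and $e'$ precedes $e$. Let $\Sigma$ be the unitary operator which interchanges the two marks and fixes the letters of $H$.

**Theorem 5.1.** *For every $v\in\mathcal A$,*
$$-q^2\|v\|^2\le q^{-1}\langle v,\Sigma v\rangle\le\|v\|^2.$$

*Remark.* The upper bound is attained at the word $e'e$. The bounds are not symmetric, and this is what will determine the sign of $q$.

*Proof.* Consider the matrices
$$G=\begin{pmatrix}1&q&q^2\\ q&1&q\\ q^2&q&1\end{pmatrix},\qquad C=\begin{pmatrix}1&q&q^2\\ q&q^2&q\\ q^2&q&1\end{pmatrix},$$
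with rows and columns indexed by $0,1,2$. The matrix $G$ is positive definite. Let $Z$ be a real Hilbert space with a basis $\delta_0,\delta_1,\delta_2$ having Gram matrix $G$. Let $\Lambda$ be the self-adjoint operator on $Z$ defined by $\langle\Lambda\delta_p,\delta_{p'}\rangle=C_{pp'}$.

The only nonzero entry of $G-C$ is the middle one, which is $1-q^2$. The middle entry of $G^{-1}$ is $(1+q^2)/(1-q^2)$. So $1-\Lambda$ has rank one and trace $1+q^2$. The eigenvalues of $\Lambda$ are therefore $1$, $1$ and $-q^2$.

Let $w$ be one of the words spanning $\mathcal A$. Let $f_1,\dots,f_m$ be its unmarked letters, in order, and let $p_j$ be the number of marks to the left of $f_j$. Put
$$\hat w=(f_1\otimes\delta_{p_1})\cdots(f_m\otimes\delta_{p_m})\in F(H\otimes Z).$$
Let $\hat\Lambda$ be the operator on $F(H\otimes Z)$ which applies $1\otimes\Lambda$ to every letter. We claim that for any two such words,
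$$\langle w,w'\rangle=\langle\hat w,\hat w'\rangle,\qquad\langle w,\Sigma w'\rangle=q\,\langle\hat\Lambda\hat w,\hat w'\rangle. \tag{5.2}$$

In a nonzero term of (3.1), each mark is matched with itself. The crossings among the unmarked pairs contribute equally to the two sides of each formula. It remains to count the crossings which involve marks. Consider an unmarked pair whose letters have the indices $p$ in $w$ and $p'$ in $w'$.

In $\langle w,w'\rangle$, the two marked pairs do not cross each other. The unmarked pair crosses exactly $|p-p'|$ of them, and this contributes $G_{pp'}$.

In $\langle w,\Sigma w'\rangle$, the marked pairs cross each other, giving the factor $q$. If $p=p'=1$, the unmarked pair crosses both of them. In all other cases it crosses $|p-p'|$ of them. This contributes $C_{pp'}$, and (5.2) follows.

By (5.2), $w\mapsto\hat w$ extends to a linear isometry of $\mathcal A$, and $q^{-1}\langle v,\Sigma v\rangle=\langle\hat\Lambda\hat v,\hat v\rangle$. Now $F(H\otimes Z)$ decomposes orthogonally according to the number $j$ of letters taken from the eigenspace of $1\otimes\Lambda$ for the eigenvalue $-q^2$. On the $j$th summand, $\hat\Lambda$ is the scalar $(-q^2)^j$. Hence $-q^2\le\hat\Lambda\le1$. ∎

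# Part III. Applications

## 6. Classification of $q$-Gaussian flows

We now prove Theorem B. Suppose that $\alpha=\alpha^{q,n}$ is cocycle conjugate to $\alpha^{q',n'}$. We may identify the two factors with a single factor $M$ in such a way that $\alpha^{q',n'}=\operatorname{Ad}u_t\circ\alpha_t$ for a cocycle $u$. Let $(\mathcal H,W)$ and $(\mathcal H',W')$ be the charts provided by Theorem 4.1. By Theorem 2.1 and Proposition 1.4, there is a unitary bimodule map
$$V:\mathcal H'\to\mathcal H,\qquad W'=W^u(1\otimes V). \tag{6.1}$$

If $q=0$, Proposition 4.4 shows that $\mathcal H$ is a normal module over the II$_1$ factor $M\,\overline\otimes\,M^{\mathrm{op}}$, of Murray–von Neumann dimension $n$. Its algebra of endomorphisms is a factor of type II. If $q\ne0$, that algebra is $1\otimes\mathcal B(K_{\mathbb C})$, a factor of type I$_n$.

It follows that $q=0$ if and only if $q'=0$, and that in either case $n=n'$. This completes the classification of free flows. The remaining case is covered by the following.

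**Proposition 6.2.** *If $q$ and $q'$ are nonzero, there is a unit vector $v\in\mathcal A$ with $\langle v,\Sigma v\rangle=q'$.*

Assume this for the moment. Theorem 5.1 then gives $q'/q\in[-q^2,1]$. Cocycle conjugacy is a symmetric relation, so we also have $q/q'\in[-q'^2,1]$. Hence $|q'/q|=1$. Since $-q^2>-1$, we conclude that $q'=q$, and Theorem B is proved.

*Proof of Proposition 6.2.* We use primes for the objects associated with $\alpha^{q',n'}$. Choose a unit vector $k'\in K'$. By Proposition 4.4 it generates an irreducible submodule of $\mathcal H'$. The irreducible submodules of $\mathcal H=\mathcal H_q\otimes K_{\mathbb C}$ have the form $\mathcal H_q\otimes k$. Hence
$$Vk'=\xi_0\otimes k$$
for certain unit vectors $\xi_0\in\mathcal H_q$ and $k\in K_{\mathbb C}$.

Put $x_t=B'(t^{-1/2}\chi_{(0,t)}\otimes k')$. These elements of $M$ are uniformly bounded in operator norm, and $\|x_t\|_2=1$. Applying (4.3) to the second flow, we obtain
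$$\|a\xi_0\|=\|a\|_2=\|\xi_0a\|\quad(a\in M),\qquad\langle x_t\xi_0,\;\xi_0x_t\rangle=q'. \tag{6.3}$$
By (4.2) and (6.1), $x_t=w_t^u(\xi_0\otimes k)$. Since $\|u_t^*x_tu_t-x_t\|_2\le2\|x_t\|\,\|u_t-1\|_2$, the estimate (2.4) gives
$$\lim_{t\to0}\|x_t-w_t(\xi_0\otimes k)\|_2=0. \tag{6.4}$$

We will compute the inner product in (6.3) a second time, in the Fock space of the first flow. Let $\mathcal D\subseteq\mathcal H_q$ be the dense subspace spanned by the words whose $H$-letters vanish near the origin. For $\xi\in\mathcal D$ and a vector $g$, write $\xi[g]$ for the result of substituting $g$ for $e$. Put
$$e_t=t^{-1/2}\chi_{(0,t)}\otimes k\in H_{\mathbb C}.$$

Fix $\xi\in\mathcal D$. By (3.4), the $\xi[e_t]$ are uniformly bounded elements of $M$, and $\|\xi[e_t]\|_2=\|\xi\|$ for small $t$. Formula (4.2) and the continuity of translation show that
$$\lim_{t\to0}\|w_t(\xi\otimes k)-\xi[e_t]\|_2=0.$$
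Here we use the fact that, on words of a given length, the form (3.1) is bounded by a multiple of the ordinary one. From (6.4) we obtain $\limsup_{t\to0}\|x_t-\xi[e_t]\|_2\le\|\xi_0-\xi\|$. So by (6.3),
$$\limsup_{t\to0}\big|\,q'-\langle\xi[e_t]\,\xi_0,\;\xi_0\,\xi[e_t]\rangle\,\big|\le(1+\|\xi\|)\,\|\xi_0-\xi\|. \tag{6.5}$$

Let $\widetilde M=\Gamma(H\oplus\mathbb Re'\oplus\mathbb Re)$, and let $\eta\in\mathcal D$. For small $t$, all the $H$-letters of $\xi$ and $\eta$ vanish on $(0,t)$. By (3.4), the products $\xi[e_t]\eta$ and $\eta\,\xi[e_t]$ are then obtained from the products $\xi[e']\eta$ and $\eta\,\xi[e']$ in $\widetilde M$ by substituting $e_t$ for $e'$. This substitution preserves all inner products of the letters involved. Hence
$$\langle\xi[e_t]\,\eta,\;\eta\,\xi[e_t]\rangle=\langle\xi[e']\,\eta,\;\eta\,\xi[e']\rangle$$
for small $t$. The $\xi[e_t]$ are uniformly bounded, so we may let $\eta$ tend to $\xi_0$. Then (6.5) becomes
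$$\big|\,q'-\langle\xi[e']\,\xi_0,\;\xi_0\,\xi[e']\rangle\,\big|\le(1+\|\xi\|)\,\|\xi_0-\xi\|. \tag{6.6}$$

It remains to let $\xi$ tend to $\xi_0$. Let $E$ be the conditional expectation of $\widetilde M$ onto $\Gamma(H\oplus\mathbb Re)$. By (3.3), it maps $\Gamma(H\oplus\mathbb Re')$ into $M$. Thus $a=E(\xi[e']^*\xi[e'])$ is a positive element of $M$, and (6.3) gives
$$\|\xi[e']\,\xi_0\|^2=\langle a\xi_0,\xi_0\rangle=\tau(a)=\|\xi\|^2.$$
In the same way, $\|\xi_0\,\xi[e']\|=\|\xi\|$.

Choose $\xi_j\in\mathcal D$ converging to $\xi_0$. These identities show that both $\xi_j[e']\,\xi_0$ and $\xi_0\,\xi_j[e']$ converge in $L^2(\widetilde M)$. Let $v$ be the limit of the first sequence. It is a unit vector. It belongs to $\mathcal A$, because (3.4) shows that $\xi[e']\eta\in\mathcal A$ for $\xi,\eta\in\mathcal D$.

Now $\xi_j[e']=\Sigma\xi_j$ converges in $L^2$ to $\Sigma\xi_0$, and multiplication is continuous from $L^2\times L^2$ to $L^1$. So as elements of $L^1(\widetilde M)$, the two limits are
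$$v=(\Sigma\xi_0)\,\xi_0\qquad\text{and}\qquad\xi_0\,(\Sigma\xi_0).$$
By (3.3), $\Sigma$ is a trace preserving automorphism of $\widetilde M$ of order two. The second limit is therefore $\Sigma v$. Passing to the limit in (6.6), we obtain $\langle v,\Sigma v\rangle=q'$. ∎

## 7. Uncountable families

Theorem C is a consequence of the following two results.

For every nonempty set $D$ of positive integers, let $\alpha^D$ be the Gaussian flow of kind (C), with $X=(0,\infty)$, having one block of size $n$ for each $n\in D$. It is the tensor product of the Clifford flows whose ranks lie in $D$, and by (3.5) it acts on $R$.

**Theorem 7.1.** *If $\alpha^D$ is cocycle conjugate to $\alpha^{D'}$, then $D=D'$.*

*Proof.* By Theorem 4.1, $\partial\alpha^D=\bigoplus_{i\in I}\mathcal H^{(i)}$, where $\mathcal H^{(i)}$ is the submodule generated by $k_i$. Let $\sigma_n$ be the automorphism of $M$ which acts as the parity automorphism on the tensor factor of rank $n$, and trivially on the others.

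If $i$ lies in the block of size $n$, then $B(k_i)$ is a self-adjoint unitary in $\Gamma(H\oplus K)$, and
$$a\,B(k_i)=B(k_i)\,\sigma_n(a),\qquad a\in M.$$
Hence $\mathcal H^{(i)}=B(k_i)L^2(M)$ is isomorphic to $L^2(M)$ with its left action twisted by $\sigma_n$.

Such a bimodule is irreducible because $M$ is a factor. Two of them are isomorphic precisely when the twisting automorphisms differ by an inner automorphism. The parity automorphism of an infinite Clifford factor is outer [6], and a tensor product of automorphisms of factors is inner only if each of them is. Thus $\sigma_n^{-1}\sigma_{n'}$ is outer for $n\ne n'$.

We conclude that $D$ is the set of multiplicities of the irreducible summands of $\partial\alpha^D$. Theorem A completes the proof. ∎

**Theorem 7.2.** *For every real $d\ge1$ there is an $E_0$-semigroup on $P\cong L(\mathbb F_\infty)$ whose boundary bimodule is a normal $P\,\overline\otimes\,P^{\mathrm{op}}$-module of dimension $d$. These semigroups are mutually non cocycle conjugate.*

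*Proof.* Let $\alpha$ be the Gaussian flow with $q=0$, $K=\mathbb R$ and $X=(0,\infty]$. It acts on $M\cong L(\mathbb F_\infty)$ and fixes the semicircular element $B(\chi_{\{\infty\}})$. Hence it fixes a projection $p$ with $\tau(p)=d^{-1/2}$, and it restricts to an $E_0$-semigroup on $P=pMp$. By Rădulescu's theorem [16], every nonzero corner of $L(\mathbb F_\infty)$ is isomorphic to $L(\mathbb F_\infty)$.

Take $a=b=p$ in (1.1.3). We find that the chart of Theorem 4.1 maps $L^2((0,t);p\mathcal Hp)$ onto
$$pN_tp=L^2(P)\ominus L^2(\alpha_t(P)).$$
Up to the constant which normalizes the trace of $P$, it therefore restricts to a maximal chart for $\alpha|_P$. By Proposition 4.4, the boundary bimodule is
$$p\mathcal Hp=pL^2(M)\otimes L^2(M)p.$$
Each tensor factor has dimension $1/\tau(p)$ over $P$, so the product has dimension $d$. The last assertion follows from Theorem A. ∎

*Concluding remarks.* For a single block, the proof of Theorem 7.1 recovers the theorem of Margetts and Srinivasan on Clifford flows. Thus one invariant accounts for the rank both when the relative commutants are large and when they are trivial.

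We do not claim that $\partial\alpha$ is a complete invariant. The argument of section 6 uses more than its isomorphism class, since it also uses the comparison (2.4) between the two charts. Nor do we know whether a maximal chart always has range $N_\infty$. A semigroup for which this fails would have increments that no normal bimodule describes, and it would be interesting to have an example.
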